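\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Notation}{Notation}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{\bf The structure of unlimited families of surfaces of general type with canonical map of degree at least 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all minimal complex surfaces of general type with large geometric genus and canonical map of degree at least $7$. Each one is either a quadratic twist of a genus $5$ fibration with bounded invariants, or the pull-back of a family of curves by a section of an elliptic surface. It follows that the slopes $K^2/\chi$ of these surfaces have only finitely many limit values. We also construct three unlimited families of the second kind, with canonical map of degree $8$ and irregularity $0$, $1$ and $2$.
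\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} 14J29, 14D06.\\
{\bf Key words:} Surface of general type, Canonical degree, Fibration, Elliptic surface.

\section{Introduction}

Let $X$ be a minimal complex surface of general type whose canonical map is generically finite of degree $d$, and write $\chi(X)=\chi(\OO_X)$. A.~Beauville \cite{Be} obtained the bound $d\le 9$ for $\chi(X)\ge 31$, and G.~Xiao \cite{X1} lowered it to $d\le 8$ for $p_g(X)>132$. Thus $7$ and $8$ are the two largest candidates for the degree of an \emph{unlimited family}, that is, a sequence of surfaces with $p_g\to\infty$.

For $d=8$ such families were found by Beauville \cite{Be}, with $q=3$, and by Nguyen Bin \cite{B1,B2}, with $q=0,1$. Recently A.~Doroth\'ee and F.~J.~Gallego \cite{DG} classified the abelian canonical covers of degree $8$ of smooth surfaces of minimal degree; these have $q=0,1$ or $3$. For $d=7$ no unlimited family is known, and M.~Mendes Lopes, R.~Pardini and R.~Pignatelli \cite{MPP} proved that $p_g\le111$ if the general canonical curve is smooth. See \cite{MP} for a survey.

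In this note we determine how surfaces with $d\ge7$ and large $p_g$ arise, with no hypothesis on the Galois group, the base locus or the image of the canonical map. Fibrations are relatively minimal. If an involution acts on the fibres of a fibration $X_0\to B$, a \emph{quadratic twist} of $X_0$ is a fibration birational to the diagonal quotient $(X_0\times_B\widetilde B)/\mathbb Z_2$, where $\widetilde B\to B$ is a double cover. Our main result is the following.

\begin{Theorem}\label{main}
There is a constant $N$ with the following property. Let $X$ be a minimal surface of general type with $p_g(X)>N$ and canonical map of degree $d\ge7$. Then the canonical image is ruled by lines, the ruling induces a fibration $f\colon X\to B$ of genus $g\in\{5,6,7\}$ over a curve of genus at most $1$, and one of the following holds.
\begin{itemize}
\item[\rm(A)] We have $d=8$ and $g=5$, and $f$ is a quadratic twist of a fibration $X_0\to B$ with $\chi(X_0)\le N$, by an involution acting freely on the general fibre. The quotient of $X$ by this involution has $p_g=0$, and $|K_X^2-8\chi(X)|\le N$.
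\item[\rm(B)] There are an elliptic surface $\mathcal C\to B$ with $\chi(\mathcal C)\le N$ and a family of curves of genus $g$ over a dense open subset of $\mathcal C$, such that $f$ is birational to the pull-back of this family by a section of $\mathcal C\to B$. Over a general fibre $C$ of $\mathcal C$ the family gives a non-isotrivial fibration $W\to C$ with
\[
q(W)\ge g-1,\qquad \chi(W)\le N,\qquad
\left|\frac{K_X^2}{\chi(X)}-\frac{K_W^2}{\chi(W)}\right|\le\frac{N}{\sqrt{\chi(X)}} .
\]
If $q(W)=g-1$, the holomorphic $1$-forms on a general fibre of $W$ which are orthogonal to those coming from $W$ define a map of degree $d$ onto $\PP^1$.
\end{itemize}
\end{Theorem}

Since $1\le\chi(W)\le N$ leaves finitely many values for $K_W^2/\chi(W)$, we get:

\begin{Corollary}
The limits of $K^2/\chi$ along unlimited families with $d\ge7$ form a finite set of rational numbers.
\end{Corollary}

For $d=4$ the corresponding set is infinite \cite{DG}. The theorem also shows that degree $7$ can only come from case (B).

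\begin{Corollary}
If there is an unlimited family with $d=7$, then there is a non-isotrivial fibration $W\to C$ of genus $g\in\{5,6,7\}$ over an elliptic curve such that either $q(W)=g$, or $q(W)=g-1$ and the pencil of forms in {\rm(B)} has degree $7$.
\end{Corollary}

We have not been able to decide whether such a $W$ exists, so the existence of unlimited families with $d=7$ remains open. Our proof does not give a value for $N$.

The unlimited families of degree $8$ in \cite{Be,B1,B2} grow by adding fibres to a branch locus, and they belong to case (A). Case (B) occurs as well.

\begin{Theorem}\label{examples}
For every integer $n\ge2$ there are minimal surfaces of general type whose canonical map is a morphism of degree $8$, with the invariants
\[
\begin{array}{|c|c|c|}\hline
K_X^2&p_g(X)&q(X)\\ \hline
8n^2-16&n^2&2\\ \hline
8n^2&n^2+2&1\\ \hline
8n^2+16&n^2+4&0\\ \hline
\end{array}
\]
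For large $n$ they belong to case {\rm(B)} and not to case {\rm(A)}.
\end{Theorem}

Xiao showed that $q\le3$ when $d=8$ and $p_g$ is large \cite{X1,X2}. Together with Beauville's family, Theorem \ref{examples} realizes every value allowed by this bound.

The proof of Theorem \ref{main} has two main steps. In Section \ref{curves} we show that the curves which concern us move in a fixed abelian variety with at most one parameter, and never with a rational parameter. This builds on Xiao's argument for linear pencils \cite{X2} and on the adjoint forms of Collino and Pirola \cite{CP}. In Section \ref{fixed} we find an abelian subvariety of codimension at most $2$ and bounded height in the Jacobian of the generic fibre of $f$. There we use Bost's slope method \cite{Bo} and the smallness of theta functions under degeneration, an idea familiar from lower bounds for heights \cite{Da}. Uniformity is obtained with ultraproducts, as in Robinson and Roquette \cite{RR}; see also Looper and Yap \cite{LY} for a related use of ultrafilters and bad reduction.

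\section{Fibrations}

For a fibration $f\colon X\to B$ of genus $g\ge2$ over a curve of genus $b$, put $K_f^2=K_X^2-8(g-1)(b-1)$ and $\chi_f=\chi(X)-(g-1)(b-1)$. We recall formulas of S.-L.~Tan (see \cite{LT}).

\begin{Proposition}\label{tan}
Let $\kappa(f)$ and $\lambda(f)$ be the degrees on $B$ of the classes $\kappa$ and $\lambda$ of $\overline M_g$. Then
\[
K_f^2=\kappa(f)+\sum_F c_1^2(F),\qquad \chi_f=\lambda(f)+\sum_F\chi_F,
\]
where $F$ runs over the singular fibres. The local terms are bounded in terms of $g$ and depend only on the numerical type of a normal crossings model of $F$. If $F$ is twice a smooth curve of genus $3$, then $c_1^2(F)=8$ and $\chi_F=1$.
\end{Proposition}

The next statement follows the method of \cite{X1}.

\begin{Proposition}\label{pencil}
Let $d\ge7$ and $p_g=p_g(X)\ge112$. Then the canonical image $\Sigma$ is ruled by lines, and the ruling induces a fibration $f\colon X\to B$ with $b\le1$ and $5\le g\le7$, whose general fibre is mapped with degree $d$ onto a line. There is an exact sequence of vector bundles
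\[
0\to E\to f_*\omega_{X/B}\to Q\to0
\]
in which $E$ has rank $2$, $H^0(K_X)=H^0(E\otimes\omega_B)$, and every subsheaf of $Q$ has slope at most $g$.
\end{Proposition}

\begin{proof}
We have $7\deg\Sigma\le K_X^2\le9(p_g+1)$, so $\deg\Sigma<\frac43(p_g-3)$. A nondegenerate surface of degree less than $\frac43(r-2)$ in $\PP^r$, $r\ne9$, is ruled by lines \cite[Lemma 1]{X1}. Blow up $X$ so that the canonical map and the pencil induced by the ruling become morphisms. Let $f\colon\widetilde X\to B$ be the Stein factorization of the pencil, $F$ a general fibre, and $e$ the degree of $B$ over the base of the ruling.

The global sections of $f_*\omega_{\widetilde X}$ generate a bundle $E_0$ of rank $2$ and degree $e\deg\Sigma\ge e(p_g-2)$. If $e\ge2$, Riemann--Roch for $E_0$ gives $b\ge p_g/2-1$. Then $7(p_g-2)\le9\chi(X)\le9(p_g/2+2)$, which is false. So $e=1$, and $d\le2g-2$ gives $g\ge5$.

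Let $\mu_1\ge\mu_2\ge0$ be the Harder--Narasimhan slopes of $E_0$, let $K$ be the pull-back of $K_X$, and let $M$ be the moving part of $|K|$. The class $M-\mu_1F$ is pseudo-effective and $M-\mu_2F$ is nef. Hence
\[
K^2\ge\mu_1KF,\qquad K^2\ge M(M-\mu_2F)+\mu_2KF=d\mu_1+\mu_2KF .
\]
As $\mu_1\ge(p_g-2)/2$, the first inequality gives $KF\le18$. Since $K^2>18^2$, the index theorem shows that the pencil has no base points on $X$. So $f$ is defined on $X$ and $KF=2g-2$. If $g\ge8$, the two inequalities give $3K^2\ge28(p_g-2)$, against $K^2\le9(p_g+1)$.

Let $E$ be the saturation of $E_0\otimes\omega_B^{-1}$ in $f_*\omega_{X/B}$, and let $m\ge0$ be the degree of the subsheaf of $E^\vee$ generated by global sections. Since $H^0(Q\otimes\omega_B)$ injects into $H^1(E\otimes\omega_B)$,
\[
\deg Q+(g-2)(b-1)\le h^0(E^\vee)\le m+2 .
\]
The bundle $E$ has a quotient bundle (possibly zero) of degree at most $-m$, and $f_*\omega_{X/B}$ is nef. So $\deg Q\ge m$, and $b\le1$. Now $E$ is generically generated by global sections, so $m=0$ and $\deg Q\le g$. The bound on slopes follows because $Q$ is nef.
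\end{proof}

\section{Curves in a fixed abelian variety}\label{curves}

\begin{Proposition}\label{leaf}
Let $\mathcal F\to Y$ be a family of smooth curves of genus $g\ge5$ over a smooth irreducible variety of positive dimension, with generically finite moduli map. Suppose that a constant abelian variety $P$ of dimension $a\ge g-2$ embeds in the relative Jacobian. If $a=g-2$, suppose also that the $1$-forms annihilating $\Lie P$ define a map of degree at least $7$ on the general fibre. Then $Y$ is a curve of positive genus.
\end{Proposition}

\begin{Notation}\rm
Let $F=F_y$ be a general fibre. A relative divisor class $H$ of degree $m>0$ gives a morphism $\alpha\colon\mathcal F\to\widehat P$, the composition of $x\mapsto mx-H$ with the dual of the embedding. We take $H=K_F$ unless we say otherwise. The curve $\alpha(F)$ generates $\widehat P$. We identify $U=H^0(\Omega^1_{\widehat P})$ with its pull-back to $F$. Its orthogonal complement $U^\perp\subset H^0(K_F)$ is the annihilator of $\Lie P$, and $\dim U^\perp\le2$.

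For $w\in T_yY$ let $\xi_w\in H^1(T_F)$ be the Kodaira--Spencer class; then $\xi_w\cdot U=0$. Let $\nu_w\in H^0(\alpha^*T_{\widehat P}/T_F)$ be the derivative of $\alpha$ along $w$. Contracting $\alpha^*(\omega\wedge\omega')$ with a local lift of $w$ and restricting to $F$, we get a map
\[
\beta_w\colon\textstyle\bigwedge^2U\to H^0(K_F).
\]
\end{Notation}

The first lemma is of a well-known type (compare \cite{AC}).

\begin{Lemma}\label{moves}
If $w\ne0$ and $v\in\Lie\widehat P$, then $\nu_w-v$ is not generically tangent to $\alpha(F)$. In particular $\xi_w$ is not a multiple of the Schiffer variation at a point of $F$.
\end{Lemma}

\begin{proof}
Otherwise, since $y$ is general, there is a local vector field on $Y$ made of such vectors $w$. Along an integral curve, and after translating in $\widehat P$, all the fibres have the same image. Its normalization has genus at least $g-2$. By Hurwitz's formula each fibre is isomorphic to it or is an \'etale double cover of it, so the moduli map contracts the integral curve. This is a contradiction.

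If $\xi_w$ is a nonzero multiple of the Schiffer variation at $x$, then $\xi_w\cdot U=0$ means that $d\alpha$ vanishes at $x$. So $\xi_w$ comes from a torsion section of $\alpha^*T_{\widehat P}/T_F$, and $\nu_w$ differs from this section by an element of $\Lie\widehat P$.
\end{proof}

\begin{Lemma}\label{abel}
There is no dense open subset of $Y$ over which the cycles $\alpha_*F_y$ are all rationally equivalent.
\end{Lemma}

\begin{proof}
Otherwise their Abel--Jacobi class is constant. Evaluating its derivative on the forms $\omega\wedge\omega'\wedge\overline{\omega''}$, we find
\[
\int_F\beta_w(\omega\wedge\omega')\wedge\overline{\omega''}=0\qquad(\omega,\omega',\omega''\in U).
\]
So $\beta_w$ takes values in $U^\perp$.

Fix $w\neq0$. By Lemma \ref{moves}, at a general point of $F$ the tangent line of $\alpha(F)$ and $\nu_w$ span a plane in $U^\vee$. The Pl\"ucker coordinates of this plane are the forms $\beta_w(\omega\wedge\omega')$. Since these planes span $U^\vee$ and $\dim U^\perp\le2$, they describe a line of the Grassmannian. Hence they contain a fixed vector $v\ne0$ and lie in a space of dimension $3$. Thus $a=3$, $g=5$, and for some rational function $h$ on $F$
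\[
\beta_w(\omega\wedge\omega')=h\cdot\big(\omega(v)\,\omega'-\omega'(v)\,\omega\big).
\]
So $U^\perp=\langle h\omega_1,h\omega_2\rangle$, where $\omega_1,\omega_2$ span the annihilator of $v$ in $U$. As $U\cap U^\perp=0$, the function $h$ is not constant. Its polar divisor has degree at least $2$ and is contained in the base divisor of $\langle\omega_1,\omega_2\rangle$. Therefore $U^\perp$ defines a map of degree at most $6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{leaf}]
By Lemma \ref{abel}, $Y$ is not a rational curve. Suppose that $\dim Y\ge2$.

\smallskip
\emph{Step 1: $F$ is trigonal and $a=g-2$.} If $F$ is hyperelliptic, take $H=g^1_2$. The forms $\beta_w(\omega\wedge\omega')$ are then invariant under the involution, hence zero, against Lemma \ref{moves}. (This is Pirola's rigidity theorem \cite{Pi}.)

So, by Noether's theorem, $T_yY$ embeds in $\Sym^2(H^0(K_F)/U)^\vee$. It follows that $a=g-2$ and that some $\xi_w$ has rank one, say $\xi_w=x^2$. The point $x\in\PP^{g-1}$ lies on all quadrics through the canonical curve, but by Lemma \ref{moves} it is not on the curve. By the Enriques--Petri theorem, $F$ is trigonal or a plane quintic.

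For a quintic, $\xi_w$ would be the evaluation of quartic polynomials at a point of $\PP^2$. A deformation of $F$ as a plane curve annihilates the partial derivatives of its equation, and these have no common zero (compare \cite{FNP}). So $F$ is trigonal.

\smallskip
\emph{Step 2: traces.} Let $\pi\colon F\to\PP^1$ be the trigonal map, and take $H=g^1_3$. Then the sum of $\alpha$ over each fibre of $\pi$ is zero. Let $\alpha_1,\alpha_2,\alpha_3$ be the local branches of $\alpha$ near a general point $(z,y)\in\PP^1\times Y$, and put $u_j=\partial_z\alpha_j$ and $v_j=\partial_w\alpha_j$. Holomorphic $1$-forms on $F$, in particular those in the image of $\beta_w$, have trace zero. Hence
\begin{equation}\label{trace}
\sum u_j=0,\qquad\sum v_j=0,\qquad\sum u_j\wedge v_j=0 .
\end{equation}

Suppose that the $u_j$ are proportional. Then the map $F\to\PP^{g-3}$ given by $U$ is the composition of $\pi$ with a map given by a subspace of $H^0(\OO_{\PP^1}(m))$ without base points. Here $m\ge g-3$ and $3m\le2g-2$, so $m=g-3$ and the image is a rational normal curve. The sheaf $\alpha^*T_{\widehat P}/T_F$ modulo torsion is then $\pi^*\OO(1)^{\oplus m}$, and all its sections come from $\PP^1$. So the $v_j$ agree modulo $u_1$. By \eqref{trace} they vanish modulo $u_1$, against Lemma \ref{moves}.

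Thus $u_1$ and $u_2$ are independent. From \eqref{trace} we get $u_1\wedge(v_1-v_3)+u_2\wedge(v_2-v_3)=0$, and then $v_j\in\langle u_1,u_2\rangle$ for all $j$ and all $w$. Consequently the closure $S$ of $\alpha(\mathcal F)$ is a surface, and its Gauss map takes the same value at $\alpha_1,\alpha_2,\alpha_3$.

\smallskip
\emph{Step 3: the Gauss map of $S$ is not generically finite.} Otherwise the triples $\{\alpha_1,\alpha_2,\alpha_3\}$ fill a surface in $\Sym^3\widehat P$. Let $R$ be a desingularization of it. The images $R_y$ of the curves $\PP^1\times\{y\}$ cover $R$, and by Lemma \ref{moves} they depend on at least two parameters. They are contracted by the Albanese map, so $q(R)=0$. Hence the general $R_y$ are linearly equivalent. The incidence correspondence from $R$ to $\widehat P$ sends a fixed multiple of $R_y$ to $\alpha_*F_y$, and this contradicts Lemma \ref{abel}.

\smallskip
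\emph{Step 4: conclusion.} A subvariety of an abelian variety with degenerate Gauss map is invariant under a nonzero abelian subvariety \cite[\S4]{GH}. Since $S$ generates $\widehat P$, it is invariant under an elliptic curve. Let $Z$ be the normalization of the quotient curve. Its genus is at least $g-3$, and all general fibres cover it, with some degree $m$. As in Lemma \ref{moves}, its genus cannot be $g-2$ or more.

So $g(Z)=g-3$, and the Gauss map of $S$ is induced by the canonical map of $Z$, which has degree $1$ or $2$. By Step 2, $3$ divides $m$. Hurwitz's formula now gives $g=5$ and $m=3$, with a ramification divisor of degree $2$. The classes $\xi_w$ are supported on this divisor and span a space of dimension at least $2$. So they include a Schiffer variation, against Lemma \ref{moves}.
\end{proof}

\section{The bounded part of the Jacobian}\label{fixed}

Let $X_i$ be a sequence of surfaces with $d\ge7$ and $p_g(X_i)\to\infty$, and let $f_i\colon X_i\to B_i$, $E_i$, $Q_i$ be as in Proposition \ref{pencil}.

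\begin{Notation}\rm
Fix a non-principal ultrafilter on the set of indices. Statements about $i$ are meant for a set of indices in the ultrafilter, and \emph{bounded} means bounded on such a set. Let $\mathbf C$ be the ultrapower of $\mathbb C$; it is abstractly isomorphic to $\mathbb C$. By {\L}o\'s's theorem, a variety over an ultraproduct of fields comes from a sequence of varieties with the same numerical invariants. The $B_i$ define a curve $\mathbf B$ over $\mathbf C$.

Let $\mathbf K$ be the ultraproduct of the fields $\mathbb C(B_i)$. The sequences of functions of bounded degree form the subfield $\mathbf k=\mathbf C(\mathbf B)$. It is algebraically closed in $\mathbf K$, since the degree of a root of a polynomial is bounded in terms of the degrees of the coefficients.

The generic fibres of the $f_i$ define a curve $\mathbf F$ of genus $g$ over $\mathbf K$, with Jacobian $J$. The bundles $Q_i^\vee$ define a subspace $\mathfrak w\subset\Lie J=H^0(K_{\mathbf F})^\vee$ of dimension $g-2$. Let $P\subset J$ be the Zariski closure of the formal subgroup $\exp\mathfrak w$. It is an abelian subvariety of dimension $a\ge g-2$, and we give it the induced polarization.
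\end{Notation}

\begin{Proposition}\label{bounded}
There is a polarized abelian variety $P_0$ over $\mathbf k$ with $P\cong P_0\otimes_{\mathbf k}\mathbf K$.
\end{Proposition}

\begin{proof}
The variety $P$ comes from abelian subvarieties $P_i$ of the Jacobians of the generic fibres, with polarizations of a fixed degree $\delta$. The main point is that the number $n$ of points of $B_i$ where $P_i$ has bad reduction is bounded. We omit the index $i$ until Step 5.

\smallskip
\emph{Step 1: semistable reduction.} Put $\ell=3\delta$, and let $B'\to B$ be the Galois cover defined by the $\ell$-torsion of $P$. Its degree $e$ is bounded, so we may take it constant, and it is branched only at the $n$ bad points. Over $B'$ there is an isogeny $\psi\colon P\to A$, with kernel killed by $\ell$, such that the polarization of $P$ is the pull-back of a principal polarization $\Theta$ of $A$. The N\'eron model $\mathcal A$ of $A$ is semistable. Let $\lambda$ be the determinant of $(\Lie\mathcal A)^\vee$. The Arakelov inequality \cite[Lemme 3.2]{De} gives
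\begin{equation}\label{arakelov}
\deg\lambda\le\frac a2\max\{0,\,e(2b-2+n)\}\le\frac{aen}2 .
\end{equation}

The bundle $Q^\vee\subset R^1f_*\OO_X$ maps to the Lie algebra of the N\'eron model of $J$ \cite[\S1]{LLR}. There is a homomorphism $J\to P$ which restricts on $P$ to multiplication by a nonzero integer. By the N\'eron mapping property, $d\psi|_{\mathfrak w}$ therefore extends to a morphism $Q^\vee_{B'}\to\Lie\mathcal A$ on all of $B'$.

\smallskip
\emph{Step 2: theta functions and their jets.} For even $D$ let $L_D$ be the $(D/2)$-th power of the restriction of the Poincar\'e bundle to the diagonal of $A\times A$. It has class $D\Theta$ and is trivialized along the zero section. Let $V_D$ be its direct image over the locus of good reduction. If $\tau$ is a local period matrix and $z$ are the corresponding coordinates on $\Lie\mathcal A$, a frame of $V_D$ is given by
\[
\theta_c=\sum_{u\in c+\mathbb Z^a}\exp\big(\pi\sqrt{-1}\,D\,({}^tu\tau u+2\,{}^tuz)\big),\qquad c\in\tfrac1D\mathbb Z^a/\mathbb Z^a .
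\]
At a point of $B'$ where $A$ degenerates, with local parameter $t$, we can choose
\[
\tau=\frac{\log t}{2\pi\sqrt{-1}}\,\Upsilon+\tau_0(t).
\]
Here $\tau_0$ is holomorphic, and $\Upsilon$ is the direct sum of a positive definite integral matrix of positive size and a zero matrix. The coordinates $z$ extend to coordinates on $\Lie\mathcal A$ at $t=0$.

The $\theta_c$ involve powers of $t^{1/2D}$. We therefore work on a finite cover of $B'$ on which these roots exist locally, and divide all degrees by the degree of this cover. We extend $V_D$ across the degenerate points by the frames $\theta_c$. By the transformation formula for theta functions \cite{Ig}, the frames $\theta_c\otimes(dz_1\wedge\dots\wedge dz_a)^{1/2}$ have constant transition matrices. Hence
\begin{equation}\label{degV}
\operatorname{rank}V_D=D^a,\qquad\deg V_D=-\tfrac12D^a\deg\lambda .
\end{equation}

Pull $L_D$ back to the total space of $Q^\vee_{B'}$ by the exponential map. Extend it over the degenerate points by the trivialization in which the $\theta_c$ are written. This line bundle is trivial along the zero section. Its jets of order $T$ along that section form a vector bundle $\mathcal J_T$, filtered with quotients $\Sym^mQ_{B'}$ for $0\le m\le T$. By Proposition \ref{pencil}, every subsheaf of $\mathcal J_T$ has slope at most $Tge$. Taking jets gives a morphism
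\[
\rho\colon V_D\to\mathcal J_T .
\]
As $\exp\mathfrak w$ is Zariski dense in $P$ over $\mathbf K$, no nonzero section of $\psi^*L_D$ vanishes on it to infinite order. So \emph{for each $D$ there is a $T$, independent of $i$, for which $\rho$ is injective}.

\smallskip
\emph{Step 3: the bad points.} Put $j=ae$ and $c_1=16\ell^2+2$. Fix an even $D>c_1j$ with $(D-c_1j)^a\ge D^a/2$; note that $D\ge32j$. Let $x\in B'$ lie over one of the $n$ bad points, and let $t$ be a parameter at $x$. We claim that near $x$ a subbundle of $V_D$ of rank at least $D^a/2$ is mapped into $t^j\mathcal J_T$.

Suppose that $A$ degenerates at $x$. Put $\|c\|^2=\min\{{}^tu\Upsilon u: u\in c+\mathbb Z^a\}$. Then $\theta_c$ is divisible by $t^{D\|c\|^2/2}$. Since $\Upsilon$ is integral, $c_0=(\frac12,0,\dots,0)$ has $\|c_0\|\ge\frac12$. By the triangle inequality one of $\|c\|$ and $\|c+c_0\|$ is at least $\frac14$. So at least half of the $\theta_c$ vanish to order at least $D/32\ge j$.

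Suppose now that $A$ has good reduction at $x$, and denote special fibres by a bar. A generator $\gamma$ of the inertia group acts nontrivially on $\overline P$ and preserves its polarization. Since $Q^\vee_{B'}$ comes from $B$, the exponential of its fibre at $x$ lies in $\psi(\ker(1-\gamma))$. This subgroup is killed by the nonzero endomorphism $\eta=\ell\,\psi(1-\gamma)\psi^{-1}$ of $\overline A$, and $4\ell^2\Theta-\eta^*\Theta$ is nef.

Take a section of the very ample bundle $L_4$ which vanishes at $0$ but not on $\eta(\overline A)$. Pull it back by $\eta$ and multiply by a nonzero section of the ample bundle $L_{c_1}\otimes\eta^*L_4^{-1}$. Lift the product to a local section $\vartheta$ of $V_{c_1}$. Then $\vartheta$ is nonzero on $\overline A$, while its pull-back to $Q^\vee_{B'}$ is divisible by $t$. The subbundle $\vartheta^jV_{D-c_1j}$ proves the claim.

\smallskip
\emph{Step 4: the slope inequality.} By \eqref{degV} and Step 3, the saturation of $\rho(V_D)$ has slope at least $\frac12(jn-\deg\lambda)$. With \eqref{arakelov} we get $aen/4\le Tge$. So $n\le4Tg/a$ is bounded.

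\smallskip
\emph{Step 5: descent.} Now the genus of $B'_i$ and $\deg\lambda_i$ are bounded. The $B_i'$ define a finite Galois extension $\mathbf k'$ of $\mathbf k$. The fine moduli space of polarized abelian varieties with level $\ell$ is embedded in a projective space by modular forms of some fixed weight. These pull back to sections of a fixed power of $\lambda_i$. So the moduli point of $P_i$ has coordinates of bounded degree, and $P\otimes\mathbf{Kk'}$ comes from $\mathbf k'$.

Homomorphisms between abelian varieties do not change under the regular extension $\mathbf{Kk'}/\mathbf k'$. Hence the descent datum of $P$ for the group $\mathrm{Gal}(\mathbf{Kk'}/\mathbf K)=\mathrm{Gal}(\mathbf k'/\mathbf k)$ is defined over $\mathbf k'$, and it gives $P_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If no constant $N$ works, choose for each $i\ge112$ a surface $X_i$ which violates the statement with $N=i$. We keep the notation of Section \ref{fixed}. It is enough to show that $X_i$ satisfies (A) or (B) with a bounded constant.

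Let $\mathcal M$ be the moduli stack over $\mathbf k$ of pairs $(F,\iota)$, where $F$ is a smooth curve of genus $g$ and $\iota\colon P_0\to J(F)$ is an embedding inducing the given polarization. Homomorphisms of abelian varieties are rigid, and those of bounded degree are finite in number. So $\mathcal M$ is a Deligne--Mumford stack of finite type, quasi-finite over the moduli stack of curves. By Proposition \ref{bounded}, $\mathbf F$ gives a $\mathbf K$-point of $\mathcal M$. Let $\mathcal Y$ be its reduced closure. It is geometrically irreducible, because $\mathbf k$ is algebraically closed in $\mathbf K$.

Let $G$ be the group of geometric automorphisms of $(\mathbf F,\iota)$. The curve $\mathbf F/G$ has genus at least $a\ge g-2$. If $G\ne1$, Hurwitz's formula gives $g=5$ and $a=3$, and $G$ is generated by a free involution. In this case the Jacobian of $\mathbf F/G$ is isogenous to $P_0$. By Torelli's theorem $\mathbf F/G$ is then defined over $\overline{\mathbf k}$, and so is its \'etale cover $\mathbf F$. Hence $G\neq1$ implies $\dim\mathcal Y=0$.

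\subsection{The case $\dim\mathcal Y=0$}

Here $\mathcal Y$ is a gerbe over $\mathbf k$ with group $G$ of order at most $2$. By Tsen's theorem it has a $\mathbf k$-point $(\mathbf F_0,\iota_0)$. The curve $\mathbf F_0$ is the generic fibre of a fibred surface over $\mathbf C$, so it comes from fibrations $X_{0,i}\to B_i$ with constant invariants. The isomorphisms between the two pairs form a $G$-torsor over $\mathbf K$.

If $G$ were trivial, $X_i$ would be birational to $X_{0,i}$ and $p_g(X_i)$ would be bounded. So $G$ has order $2$ and $X_i$ is a quadratic twist of $X_{0,i}$.

As $a=3$, the space $\mathfrak w=\Lie P$ is the invariant part of $\Lie J$. So $E_i$ is the anti-invariant part of $f_{i*}\omega_{X_i/B_i}$, and all $2$-forms of $X_i$ are anti-invariant. Therefore the quotient has $p_g=0$ and the canonical map factors through it. Thus $d$ is even, and $d=8$.

The two fibrations have the same moduli map. Away from the singular fibres of $X_{0,i}$, whose number is bounded, each singular fibre of $X_i$ is twice a smooth curve of genus $3$. By Proposition \ref{tan}, $K_{X_i}^2-8\chi(X_i)$ is bounded. This is case (A).

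\subsection{The case $\dim\mathcal Y>0$}

Now $G$ is trivial. A dense open part of $\mathcal Y$ is a smooth variety $Y$ over $\mathbf k$ with a universal family, and $\mathbf F$ is the pull-back of this family by a dominant map $\operatorname{Spec}\mathbf K\to Y$. If $a=g-2$, then $\Lie P=\mathfrak w$, and its annihilator defines a map of degree $d\ge7$. So Proposition \ref{leaf} applies over $\overline{\mathbf k}\cong\mathbb C$, and $Y$ is a curve of positive genus.

Let $\mathcal C\to\mathbf B$ be a smooth projective model of $Y$ on which the moduli map to $\overline M_g$ is a morphism. It comes from surfaces $\mathcal C_i\to B_i$, and the $\mathbf K$-point comes from sections $s_i$. This point is not algebraic over $\mathbf k$. Hence $s_i$ is not contained in any given divisor defined over $\mathbf C$, and its degree with respect to an ample divisor is unbounded. Both facts persist after a finite base change over $\mathbf C$.

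Suppose that $Y$ has genus at least $2$. After a base change to a curve of genus $b'\ge2$, the relatively minimal model $Z$ of $\mathcal C$ is a minimal surface of general type, and $s_i$ is a smooth curve of genus $b'$ on $Z_i$. The logarithmic Miyaoka--Yau inequality \cite{Sa} reads
\[
(K_{Z_i}+s_i)^2\le3\big(c_2(Z_i)+2b'-2\big).
\]
By adjunction it bounds $K_{Z_i}s_i$. A multiple of $K_Z$ is the sum of an ample divisor and an effective one, so we have a contradiction.

Therefore $Y$ has genus $1$. Let $W\to C$ be the fibration over a general fibre $C$ of $\mathcal C_i$. It is non-isotrivial, its invariants do not depend on $i$, and the Jacobians of its fibres have a fixed part of dimension at least $a$. Hence $q(W)\ge a+1\ge g-1$. If $q(W)=g-1$, then $a=g-2$ and the pencil in (B) has degree $d$. It remains to compare the slopes.

\subsection{The slope in case (B)}

Let $H$ be an ample $\mathbb Q$-divisor on $\mathcal C$ with $HC=1$, and put $s=s_i$ and $h=Hs$. The number $s^2$ is bounded, because $K_{\mathcal C}$ is numerically supported on fibres. Let $\Delta$ be a divisor on $\mathcal C$. The intersection form is negative semidefinite on $C^\perp$, and the Cauchy--Schwarz inequality for $\Delta-(\Delta C)H$ and $s-H$ gives
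\begin{equation}\label{height}
\Delta s=(\Delta C)\,h+O(\sqrt h).
\end{equation}
In particular $\kappa(f_i)$ and $\lambda(f_i)$ are $h$ times the corresponding invariants of $W\to C$, up to $O(\sqrt h)$.

Now let $\Delta$ be a horizontal component of the complement of the open set over which the family is smooth. We claim that $s$ fails to be transversal to $\Delta$ at a bounded number of points, and that its orders of contact are bounded. After a base change we may assume that $\Delta$ is the zero section, and that $\mathcal C$ is either birational to a product or non-isotrivial. In the first case the claim is Hurwitz's formula.

In the second case $s$ has infinite order. By Ulmer and Urz\'ua \cite{UU}, the number of its tangencies with the zero section is bounded in terms of the genus of the base and the number of singular fibres. For the orders of contact, apply the Picard--Fuchs operator to the elliptic logarithm of $s$. The result is a rational function on the base whose poles are bounded independently of $s$, and it is nonzero by Manin's theorem of the kernel \cite{Ma}. So its zeros have bounded order. A contact of order $m$ gives a zero of order at least $m-O(1)$, and the claim follows.

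Thus, with a bounded number of exceptions, the singular fibres of $X_i$ lie at transversal intersections of $s$ with such curves $\Delta$, at points where the degeneration has its generic numerical type along $\Delta$. By \eqref{height} there are $(\Delta C)h+O(\sqrt h)$ such points on $\Delta$. The fibration $W\to C$ has a fibre of the same type at each of the $\Delta C$ points of $\Delta\cap C$. By Proposition \ref{tan},
\[
K_{X_i}^2=h\,K_W^2+O(\sqrt h),\qquad\chi(X_i)=h\,\chi(W)+O(\sqrt h).
\]
Since $W$ is non-isotrivial, $\chi(W)>0$. The estimate in (B) follows, and Theorem \ref{main} is proved.\qed

\section{Constructions}

In this section we prove Theorem \ref{examples}, using $\mathbb Z_2^2$-covers \cite{Pa} of a rational elliptic surface.

\subsection{The elliptic surface}

Let $e_1,e_2,e_3\in\mathbb C$ be distinct. Consider the double cover
\[
y^2=(x-e_1)(x-e_2)(x-e_3)(x-t)
\]
of $\PP^1_x\times\PP^1_t$. It is branched on the lines $x=e_j$, the diagonal and the line $t=\infty$, so it has seven nodes. Let $\mathcal C$ be its minimal resolution, and let $A_j$, $A'_j$ and $A_0$ be the $(-2)$-curves over $(e_j,e_j)$, $(e_j,\infty)$ and $(\infty,\infty)$.

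The function $t$ makes $\mathcal C$ a rational elliptic surface, with fibre $\Gamma\equiv-K_{\mathcal C}$. It has fibres of type $I_2$ at $t=e_j$ and of type $I_0^*$ at $t=\infty$. The function $x$ defines a ruling with fibre $\Delta$, and $\Delta\Gamma=2$. Its singular fibres are
\[
2S_j+A_j+A'_j\quad(j=1,2,3),\qquad S_++A_0+S_-,
\]
where the $S_j$ and $S_\pm$ are pairwise disjoint sections of the elliptic fibration.

The sections $S_+$ and $S_-$ meet the same component of every elliptic fibre. So the translation $\tau$ which sends $S_-$ to $S_+$ preserves all fibre components. For $n\ge2$ put $\Delta_n=\tau^n(\Delta)$. The class $\Delta_n-\Delta-2n(S_+-S_-)$ is trivial on the generic fibre and orthogonal to all fibre components, hence it is a multiple of $\Gamma$. Since $(S_+-S_-)^2=-2$, we obtain
\[
\Delta\Delta_n=4n^2 .
\]

\subsection{Construction and computation of invariants}

Choose $\varepsilon_1,\varepsilon_2\in\{0,1\}$ and put $\varepsilon=\varepsilon_1+\varepsilon_2$. Let $D_1$ be the sum of a general member of $|\Delta|$ and $2\varepsilon_1$ general fibres $\Gamma$. Let $D_2$ be the sum of a general member of $|\Delta_n|$ and $2\varepsilon_2$ general fibres $\Gamma$. Let $D_3=\sum_{j=1}^3(A_j+A_j')$; it is invariant under $\tau$ and disjoint from $D_1+D_2$. With $L=2\Delta-S_1-S_2-S_3$, put
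\[
L_1=L+\varepsilon_1\Gamma,\qquad L_2=\tau^n(L)+\varepsilon_2\Gamma,\qquad L_3=L_1+L_2-D_3 .
\]
Then $2L_1\equiv D_1+D_3$, $2L_2\equiv D_2+D_3$ and $2L_3\equiv D_1+D_2$. These data define a $\mathbb Z_2^2$-cover $\pi\colon X'\to\mathcal C$, whose only singularities are nodes over the nodes of $D_1$ and of $D_2$.

Put $M=K_{\mathcal C}+L_3$. Then
\[
2M\equiv\Delta+\Delta_n+2(\varepsilon-1)\Gamma,\qquad M\Gamma=2,\qquad M^2=2n^2+4\varepsilon-4 .
\]
We check that $M$ is nef. It is effective by Riemann--Roch, so it is enough to consider curves of negative self-intersection. These are fibre components, on which $M$ is non-negative, and sections. If a section $S$ has $MS<0$, then $\Delta S=\Delta_nS=0$. So $S$ and $\tau^{-n}(S)$ are both among the $S_j$ and $S_\pm$, and their difference has square $0$ or $-2$. But this square is $-2n^2$, a contradiction.

On a rational surface with effective anticanonical class, a nef divisor of anticanonical degree at least $2$ is base point free and has $h^1=0$ \cite[Theorem III.1]{Ha}. Hence $h^0(M)=n^2+2\varepsilon$ and $M^2=2(h^0(M)-2)$. The map given by $|M|$ therefore has degree at most $2$. It has degree $2$ on $\Gamma$, so its degree is exactly $2$.

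A member of $|2\Delta|$ cannot contain the three curves $S_j$, so $h^0(L)=0$. Thus $h^0(K_{\mathcal C}+L_i)=0$ for $i=1,2$. From $L^2=-3$ and $L\Gamma=1$ we get $\chi(-L_i)=\varepsilon_i-1$ for $i=1,2$. It follows that
\[
p_g(X')=h^0(M)=n^2+2\varepsilon,\qquad q(X')=2-\varepsilon .
\]
Moreover $K_{X'}\equiv\pi^*M+R$, where $R=\frac12\pi^*D_3$ consists of twelve disjoint $(-1)$-curves. Contracting them and resolving the nodes, we get a minimal surface of general type $X$ with
\[
K_X^2=4M^2=8n^2+16(\varepsilon-1).
\]
Its canonical system is induced by $|M|$. So it is base point free and defines a map of degree $4\cdot2=8$. The values $\varepsilon=0,1,2$ give the three rows of Theorem \ref{examples}.

\subsection{The genus 5 fibration}

The curves $\Gamma$ are mapped to the lines of the canonical image, and their preimages form a fibration of genus $5$ on $X$. Since the horizontal parts of $D_1$ and $D_2$ are general, they meet in $4n^2$ points of smooth elliptic fibres, transversally to each other and to these fibres. The corresponding fibres of $X$ are singular stable curves, and there are at least $2n^2$ of them.

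In case (A) the fibration has the same moduli map as $X_0\to B$, so the number of such fibres is bounded in terms of $N$. Hence for large $n$ the surface $X$ is not in case (A), and by Theorem \ref{main} it is in case (B).\qed

\end{document}
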